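\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,right=3cm,left=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\renewenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1:}]}{\qed\end{trivlist}}

\title{On a generalisation of Behrend's construction to $d$-configurations and applications to counting and colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A non-trivial $d$-configuration consists of $d$ distinct integers and their pairwise means. We construct subsets of $\{1,\dots,N\}$ of density $\exp\bigl(-O\bigl((\log d)^2(1+\sqrt{(\log N)/d}\,)\bigr)\bigr)$ which contain none. Hence a small density $\alpha$ does not force such a configuration until $\log N \geq d^{1-o(1)}\log^2(1/\alpha)$. The two earlier constructions, random sets and Behrend's spheres, reach only $\log N = O(d\log(1/\alpha))$ and $\log N = O(\log^2(1/\alpha))$ respectively. We deduce bounds for the minimum number of $d$-configurations in a set of given density and for monochromatic sumsets $B+B$.
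\end{abstract}

\section{Introduction}
Write $[N]=\{1,\dots,N\}$. Seven years before Roth's theorem~\cite{Roth}, Behrend~\cite{Behrend} found what is still, up to the value of the constant, the best known limitation on it.

\begin{theorem}
\label{behrend}
There is a constant $C$ such that, for every $N$, some subset of $[N]$ of size at least $N\exp(-C\sqrt{\log N})$ has no non-trivial arithmetic progression of length $3$.
\end{theorem}

Following Dousse~\cite{Dousse}, we call $\{n_i+n_j+a\}_{1\leq i\leq j\leq d}$, where $a,n_1,\dots,n_d$ are integers, a \emph{$d$-configuration}, and we say that it is \emph{non-trivial} when the $n_i$ are distinct. Its elements are the integers $x_i=2n_i+a$ and their pairwise means, so for $d=2$ we recover progressions of length $3$. Let $N_0(\alpha,d)$ be the least integer such that, for all $N\geq N_0(\alpha,d)$, every subset of $[N]$ of size at least $\alpha N$ contains a non-trivial $d$-configuration.

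The function $N_0$ controls the approach of Sudakov, Szemer\'edi and Vu~\cite{SSV} to the Erd\H{o}s--Moser problem on sum-free subsets. In that application $d$ tends to infinity while $\alpha$ tends to $0$, so one needs to understand the two parameters jointly. Dousse proved that $\log\log N_0(\alpha,d)\leq (C/\alpha)^{d(d+1)-1}$, and Shao~\cite{Shao} removed one exponential. Using the method of Kelley and Meka~\cite{KM}, Beker~\cite{Beker} obtained
$$\log N_0(\alpha,d) \leq C d^{68}\log^{16}(2/\alpha),$$
and Zhi~\cite{Zhi} lowered the exponent of $d$ to $36+o(1)$.

Two lower bounds are recorded in~\cite{Beker}. Theorem~\ref{behrend} gives $\log N_0(\alpha,d)\geq c\log^2(1/\alpha)$, which does not grow with $d$. Green's theorem on the clique number of random Cayley graphs~\cite{GreenCayley} gives absolute constants $\alpha_0,c_0>0$ such that
\begin{equation}
\label{green}
\log N_0(\alpha_0,d)\geq c_0d \qquad\text{for all } d\geq 2.
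\end{equation}
Random sets of density $\alpha$ cannot go beyond $\log N=O(d\log(1/\alpha))$, since after that point they contain progressions of length $2d-1$. Taking a product of the two examples only adds these bounds for $\log N$. We show that the factor $d$ from one and the factor $\log^2(1/\alpha)$ from the other can be multiplied.

\begin{theorem}
\label{th1}
There is an absolute constant $C_0$ such that, for all $d\geq 2$ and $N\geq 1$, there is a set $A\subseteq[N]$ with no non-trivial $d$-configuration and with
$$|A|\geq N\exp\left(-C_0(\log d)^2\left(1+\sqrt{\frac{\log N}{d}}\right)\right).$$
\end{theorem}

\begin{corollary}
\label{cor1}
There is an absolute constant $c>0$ such that, for all $d\geq2$ and $0<\alpha\leq\alpha_0$,
$$\log N_0(\alpha,d)\geq \frac{c\,d}{(\log d)^4}\,\log^2(1/\alpha).$$
\end{corollary}

For example, let $\alpha=\exp(-(\log N)^{\beta})$ with $0<\beta<1/2$. A random subset of $[N]$ of this density contains $d$-configurations with $d$ of order $(\log N)^{1-\beta}$, and Behrend's set is too sparse to be of use. Theorem~\ref{th1} gives sets of this density in which every non-trivial $d$-configuration has
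$$d\leq(\log N)^{1-2\beta+o(1)}.$$
This is a power saving over the whole range, and it joins Green's bound at $\beta=0$ to Behrend's at $\beta=1/2$. Sumsets with two different summands behave differently: for these, random sets are extremal up to a constant factor, by the results of Hern\'andez and Hetzel~\cite{HH} and of Dahia, Marciano and Souza~\cite{DMS}.

\medskip

Section~\ref{appl} contains two consequences of Theorem~\ref{th1}. For small $\alpha$, a set of density $\alpha$ can contain as few as $N^d\exp(-d^{2-o(1)}\log^2(1/\alpha))$ $d$-configurations, however large $N$ is. For large $r$, an interval of length $\exp(d^{1-o(1)}\log^2r)$ can be coloured with $r$ colours so that no sumset $B+B$ with $|B|=d$ is monochromatic.

\section{Proof of Theorem~\ref{th1}}
We start from the form of Behrend's construction given by Green and Wolf~\cite{GW} after work of Elkin~\cite{Elkin}. One maps $[N]$ into a torus of dimension $n$ and keeps the points lying in a thin spherical shell. For convexity to apply, the shell must lie in a region where progressions do not wrap around the torus, and the usual region has measure $2^{-n}$. Elsholtz, Hunter, Proske and Sauermann~\cite{EHPS} improved the constant in Theorem~\ref{behrend} by working with a better region, of measure about $(7/24)^{n/2}$.

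To destroy a $d$-configuration it is enough that \emph{one} of its $\binom d2$ progressions does not wrap around. We will force this with a random region of much larger measure, roughly $\exp(-n/d^{1-o(1)})$. Random choices and thin shells in a torus of large dimension were combined, in a different way, in Green's work on van der Waerden numbers~\cite{GreenVdW}.

Our region is an analogue of a random Cayley sum graph, made of small cubes. The difficulty is that the cubes containing $y$ and $y'$ leave $2^n$ possibilities for the cube containing $y+y'$, which is far too many for a union bound. We get around this by making random choices at about $\log d$ scales, and by examining each configuration at a scale where its sumset is stable.

Logarithms are natural unless a base is shown. We write $\T=\R/\Z$, we identify $\T^n$ with $[0,1)^n$, and we denote Lebesgue measure by $\mu$. For $x\in\T^n$, let $\|x\|$ be the largest distance from a coordinate of $x$ to $\Z$. The Euclidean norm on $\R^n$ is $|\cdot|$.

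Every non-trivial $d$-configuration with $d\geq 2$ contains a non-trivial progression of length $3$. So for $d<100$ Theorem~\ref{th1} follows from Theorem~\ref{behrend}, and until the end of its proof we assume that $d\geq100$. We put
$$b=d^4,\qquad J=\lceil\log_2d\rceil,$$
and we note that
\begin{equation}
\label{J}
J+1\leq2\log d \qquad\text{and}\qquad 2J+2\leq d-1.
\end{equation}

\subsection{Spanning trees with few colours}
An edge-colouring is \emph{proper} if edges with a common vertex receive different colours. The next lemma, and its use for counting sets with few sums, come from the work of Conlon, Fox, Pham and Yepremyan on random Cayley graphs~\cite{CFPY}. We include a proof.

\begin{lemma}
\label{tree}
If the complete graph on $[d]$ is properly edge-coloured with $\ell$ colours, then it has a spanning tree whose edges use at most $6(\ell/d)\log d$ colours.
\end{lemma}

\begin{proof}
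Start with no edges and add whole colour classes one at a time. Suppose that the current graph has $m\geq2$ components. At least $m-1$ of them have at most $d/2$ vertices. In the complete graph, a vertex of such a component sends at least $d/2$ edges out of the component, and these have distinct colours. Hence some colour appears on an edge leaving each of at least $(m-1)d/(2\ell)$ components.

When we add this colour class, each of those components merges with at least one other. The new number $m'$ of components therefore satisfies
$$m'-1\leq(m-1)\left(1-\frac{d}{4\ell}\right).$$
Initially $m-1<d$, so the graph is connected after at most $\lceil4(\ell/d)\log d\rceil$ steps. Since $\ell\geq d-1\geq d/2$, this number is at most $6(\ell/d)\log d$.
\end{proof}

\subsection{Counting patterns of cubes}
In this subsection we show that the pairwise sums of well-separated points can occupy only few different sets of cubes, provided that the scale is chosen correctly.

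Fix $n\geq1$. For $k\geq1$, a \emph{$k$-cube} is a set of the form
$$\prod_{s=1}^n\bigl[m_sb^{-k},(m_s+1)b^{-k}\bigr),\qquad m_1,\dots,m_n\in\{0,\dots,b^k-1\}.$$
The $b^{kn}$ $k$-cubes partition $\T^n$, and each of these partitions refines the previous one. Two points $x,x'$ of the same $k$-cube satisfy $\|x-x'\|<b^{-k}$.

We first remove the points lying near a boundary. Let $P$ be the set of $x\in\T^n$ such that, for every $0\leq k\leq J$, each coordinate of $x$ is at distance more than $2db^{-k-1}$ from $b^{-k}\Z$. Each value of $k$ excludes a subset of $\T$ of measure $4d/b=4/d^3$, so
\begin{equation}
\label{measureP}
\mu(P)\geq\left(1-\frac{4(J+1)}{d^3}\right)^n\geq\left(1-\frac1{2d}\right)^n\geq e^{-n/d}.
\end{equation}
The condition for $k=0$ gives $P\subseteq[1/b,1-1/b]^n$. For $1\leq k\leq J$ it gives the following property:
\begin{equation}
\label{padding}
\text{if $x\in P$ and $\|x-x'\|\leq2db^{-k-1}$, then $x$ and $x'$ lie in the same $k$-cube.}
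\end{equation}

\begin{definition}
A tuple $y=(y_1,\dots,y_d)$ of points of $\T^n$ is \emph{admissible} if $\|y_i-y_j\|\geq1/b$ and $y_i+y_j\in P$ for all $i<j$. Its \emph{pattern at level $k$} is the set $\mathcal C_k(y)$ of $k$-cubes which contain at least one of the sums $y_i+y_j$ with $i<j$. The level $k$ is \emph{stable} for $y$ if $|\mathcal C_{k+1}(y)|\leq2|\mathcal C_k(y)|$.
\end{definition}

\begin{lemma}
\label{stable}
Let $y$ be admissible. For every $k\geq1$, colouring the edge $ij$ with the $k$-cube containing $y_i+y_j$ gives a proper colouring, and so $|\mathcal C_k(y)|\geq d-1$. Moreover, some level $k\in[J]$ is stable for $y$.
\end{lemma}

\begin{proof}
If $y_i+y_j$ and $y_i+y_{j'}$ lie in the same $k$-cube, then $\|y_j-y_{j'}\|<1/b$, so $j=j'$. Thus the colouring is proper. If no level in $[J]$ were stable, we would have
$$|\mathcal C_{J+1}(y)|>2^J(d-1)\geq d(d-1),$$
which is more than the number of edges.
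\end{proof}

For $k\in[J]$ and $\ell\geq d-1$, let $\mathcal F_{k,\ell}$ be the family of all patterns $\mathcal C_k(y)$ of size $\ell$, where $y$ ranges over the admissible tuples for which $k$ is stable. Set
\begin{equation}
\label{K}
K=4\log d+\frac{112\,n(\log d)^3}{d}.
\end{equation}

\begin{lemma}
\label{count}
We have $|\mathcal F_{k,\ell}|\leq e^{K\ell}$.
\end{lemma}

\begin{proof}
Let $y$ be admissible, with $k$ stable and $|\mathcal C_k(y)|=\ell$. Colour each edge $ij$ with the $(k+1)$-cube containing $y_i+y_j$. This is a proper colouring with at most $2\ell$ colours, so Lemma~\ref{tree} provides a spanning tree $T$ using at most $12(\ell/d)\log d$ colours. We record the tree $T$, the colour of each of its edges, and the $(k+1)$-cube containing $y_1$.

We claim that this record determines $\mathcal C_k(y)$. Root $T$ at the vertex $1$, and let $y_1'$ be the centre of the recorded cube containing $y_1$. If $j$ is a child of $i$, put $y_j'=z_{ij}-y_i'$, where $z_{ij}$ is the centre of the cube colouring $ij$. The points $y_j'$ depend only on the record. We have $\|y_1-y_1'\|\leq b^{-k-1}$, and along each edge of $T$
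$$\|y_j-y_j'\|\leq\|y_i+y_j-z_{ij}\|+\|y_i-y_i'\|\leq b^{-k-1}+\|y_i-y_i'\|.$$
Hence $\|y_j-y_j'\|\leq db^{-k-1}$ for all $j$. For \emph{every} pair $i<j$, the point $y_i'+y_j'$ is then within $2db^{-k-1}$ of $y_i+y_j\in P$. By~\eqref{padding} the two points lie in the same $k$-cube, which proves the claim.

It remains to count the records. There are at most $d^d$ trees on $[d]$, and at most $d^d$ ways to partition the edges of a tree into colour classes. Since $d\leq2\ell$, the number of cubes to be specified is at most
$$12(\ell/d)\log d+1\leq14(\ell/d)\log d.$$
By~\eqref{J}, each can be chosen in at most $b^{(J+1)n}\leq\exp(8n(\log d)^2)$ ways. Therefore
$$\log|\mathcal F_{k,\ell}|\leq2d\log d+\frac{112\,\ell\, n(\log d)^3}{d}\leq K\ell$$
whenever $\mathcal F_{k,\ell}$ is non-empty.
\end{proof}

\subsection{Obtaining two close points}
We can now construct the region which replaces the box of measure $2^{-n}$.

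\begin{proposition}
\label{keyprop}
For all $d\geq100$ and $n\geq1$ there is a measurable set $S\subseteq[1/b,1-1/b]^n$ with
$$\mu(S)\geq\exp\left(-16(\log d)^2-\frac{448\,n(\log d)^4}{d}\right)$$
and with the following property. Whenever $y_1,\dots,y_d\in\T^n$ satisfy $y_i+y_j\in S$ for all $i<j$, there are $i\neq j$ such that $\|y_i-y_j\|<1/b$.
\end{proposition}

\begin{proof}
For each $k\in[J]$, select each $k$-cube with probability $p=e^{-2K}$, making all choices independently. Let $S$ be the set of $x\in P$ such that, for every $k\in[J]$, the $k$-cube containing $x$ is selected. By~\eqref{measureP} and~\eqref{K},
$$\mathbb E\,\mu(S)=p^J\mu(P)\geq e^{-2JK-n/d}\geq e^{-(2J+1)K}.$$

Let $\mathcal B$ be the event that, for some $k\in[J]$ and some $\ell\geq d-1$, all cubes of some pattern in $\mathcal F_{k,\ell}$ are selected. A pattern in $\mathcal F_{k,\ell}$ consists of $\ell$ distinct cubes, so Lemma~\ref{count} gives
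$$\mathbb P(\mathcal B)\leq J\sum_{\ell\geq d-1}e^{K\ell}p^{\ell}\leq2Je^{-(d-1)K}\leq\frac12e^{-(2J+1)K}.$$
The last step uses $d-1\geq2J+2$ and $e^K\geq d^4\geq4J$. As $\mu(S)\leq1$, there is an outcome outside $\mathcal B$ for which
$$\mu(S)\geq\frac12e^{-(2J+1)K}\geq e^{-(2J+2)K}\geq e^{-4K\log d}.$$
This is the stated bound on the measure.

Fix such an outcome. Suppose that $y_i+y_j\in S$ and $\|y_i-y_j\|\geq1/b$ for all $i<j$. Then $y$ is admissible, and by Lemma~\ref{stable} its pattern $\mathcal C_k(y)$ belongs to $\mathcal F_{k,\ell}$ for some $k\in[J]$ and $\ell\geq d-1$. Each cube of this pattern meets $S$, so it is selected. This means that $\mathcal B$ occurs, a contradiction.
\end{proof}

\subsection{Passing to a thin shell}
Convexity now improves the distance $1/b$ to any $\delta$, at the price of a factor $\delta^2/(2n)$ in the measure. This is the only place where the diagonal terms of the configuration are used.

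\begin{lemma}
\label{shell}
Let $S$ be as in Proposition~\ref{keyprop} and let $0<\delta<1$. There is a measurable set $S'\subseteq S$ with $\mu(S')\geq\delta^2\mu(S)/(2n)$ and with the following property. Whenever $y_1,\dots,y_d\in\T^n$ satisfy $y_i+y_j\in S'$ for all $i\leq j$, there are $i\neq j$ such that $\|y_i-y_j\|<\delta$.
\end{lemma}

\begin{proof}
On $[0,1)^n$ the function $|x|^2$ takes values in $[0,n)$, which is covered by at most $2n/\delta^2$ half-open intervals of length $\delta^2$. So for some $v$ the set
$$S'=\{x\in S: v\leq|x|^2<v+\delta^2\}$$
has the required measure.

Suppose that $y_i+y_j\in S'$ for all $i\leq j$. Proposition~\ref{keyprop} gives $i\neq j$ such that $y_i-y_j$ is represented by a vector $h\in(-1/b,1/b)^n$. Let $z\in[1/b,1-1/b]^n$ represent $y_i+y_j$. The vectors $z+h$ and $z-h$ lie in $(0,1)^n$, so they are the representatives of $2y_i$ and $2y_j$. All three vectors belong to $S'$, and hence
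$$2|h|^2=|z+h|^2+|z-h|^2-2|z|^2<2\delta^2.$$
Thus $\|y_i-y_j\|\leq|h|<\delta$.
\end{proof}

\subsection{The final bound}
It remains to transfer $S'$ to the integers and to choose the dimension.

\begin{proof}[Proof of Theorem~\ref{th1}]
We may assume that $N\geq2$ and $d\geq100$. Write $L=\log d$ and $u=\sqrt{(\log N)/d}$, and set
$$n=\left\lceil\frac{du}{L^2}\right\rceil,\qquad\delta=\frac14N^{-1/n}.$$
Let $S'\subseteq\T^n$ be given by Lemma~\ref{shell}.

If $\theta$ is uniformly distributed on $\T^n$, then so is $m\theta$ for each $m\in[N]$, and $\|m\theta\|<\delta$ with probability $(2\delta)^n=2^{-n}/N$. We can therefore fix $\theta$ such that
\begin{equation}
\label{theta}
\|m\theta\|\geq\delta\qquad\text{for all }m\in[N].
\end{equation}
By averaging, there is $\xi\in\T^n$ for which the set
$$A=\{m\in[N]:m\theta+\xi\in S'\}$$
has size at least $\mu(S')N$.

Suppose that $A$ contains a non-trivial $d$-configuration $\{n_i+n_j+a\}_{1\leq i\leq j\leq d}$. Choose $\zeta\in\T^n$ with $2\zeta=a\theta+\xi$, and put $y_i=n_i\theta+\zeta$. Then
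$$y_i+y_j=(n_i+n_j+a)\theta+\xi\in S'\qquad\text{for all }i\leq j.$$
By Lemma~\ref{shell}, $\|(n_i-n_j)\theta\|<\delta$ for some $i\neq j$. But $2n_i+a$ and $2n_j+a$ are distinct elements of $[N]$, so $|n_i-n_j|\in[N]$. This contradicts~\eqref{theta}.

Finally, Proposition~\ref{keyprop} and Lemma~\ref{shell} give
$$\log\frac{N}{|A|}\leq16L^2+\frac{448\,nL^4}{d}+\frac{2\log N}{n}+\log(32n).$$
By the choice of $n$ and the inequality $L^2\leq d$, we have
$$\frac{nL^4}{d}\leq(1+u)L^2,\qquad\frac{\log N}{n}\leq uL^2,\qquad\log(32n)\leq\log\bigl(32d(1+u)\bigr)\leq2L+u.$$
Therefore $\log(N/|A|)\leq500(1+u)L^2$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $d\geq2$ and $\lambda=\log(1/\alpha)$. If $\lambda\geq2C_0(\log d)^2$, then the set given by Theorem~\ref{th1} has density at least $\alpha$ for every $N$ with
$$\log N\leq\frac{d\lambda^2}{4C_0^2(\log d)^4},$$
and so $N_0(\alpha,d)$ exceeds every such $N$. Otherwise $d\lambda^2/(\log d)^4\leq4C_0^2d$. In that case the result follows from~\eqref{green}, because $N_0(\alpha,d)\geq N_0(\alpha_0,d)$.
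\end{proof}

The gain over Theorem~\ref{behrend} comes from the dimension, which is about $\sqrt{d\log N}$ here, up to powers of $\log d$, against $\sqrt{\log N}$ in Behrend's construction.

\section{The consequences for counting and colouring}
\label{appl}
The upper bounds in~\cite{Beker,Zhi} are proved by counting configurations. For $A\subseteq[N]$, let $T_d(A)$ be the number of tuples $(x_1,\dots,x_d)\in A^d$ such that $(x_i+x_j)/2\in A$ for all $i,j$. For a random set of density $\alpha\leq1/2$ and large $N$, one has $\log(N^d/T_d(A))=O(d^2\log(1/\alpha))$. Theorem~\ref{th1} shows that this quantity can be larger by a factor of about $\log(1/\alpha)$, with essentially no loss in the dependence on $d$.

\begin{theorem}
\label{th_count}
There are absolute constants $c,C>0$ such that the following holds. If $d\geq4$, $\log(1/\alpha)\geq C(\log d)^2$ and $N$ is sufficiently large in terms of $d$ and $\alpha$, then some $A\subseteq[N]$ with $|A|\geq\alpha N$ satisfies
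$$T_d(A)\leq N^d\exp\left(-\frac{c\,d^2\log^2(1/\alpha)}{(\log d)^4}\right).$$
\end{theorem}

\begin{proof}
Put $\lambda=\log(1/\alpha)$, $d'=\lfloor d/2\rfloor$ and $M=\lfloor\exp(c_1d\lambda^2/(\log d)^4)\rfloor$. Take $c_1$ small and then $C$ large. Then $M\geq d^4$, and Theorem~\ref{th1} gives a set $A_0\subseteq[M]$ with no non-trivial $d'$-configuration and with $|A_0|\geq\alpha^{1/2}M\geq6\alpha M$.

Let $Q=2M+1$, assume that $N\geq Q$, and let $A$ consist of the elements of $[N]$ which are congruent modulo $Q$ to an element of $A_0$. Then
$$|A|\geq|A_0|\lfloor N/Q\rfloor\geq\frac{|A_0|N}{2Q}\geq\alpha N.$$

Consider a tuple counted by $T_d(A)$, and let $r_i,r_{ij}\in A_0$ be the residues of $x_i$ and $(x_i+x_j)/2$. The integers $r_i+r_j$ and $2r_{ij}$ are congruent modulo $Q$ and lie in $[2M]$, so they are equal. Hence the $r_i$ take fewer than $d'$ distinct values, and there are at most $d^dM^{d/2}$ possibilities for $(r_1,\dots,r_d)$. Each residue class has at most $2N/Q\leq N/M$ elements in $[N]$. Therefore
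$$T_d(A)\leq d^dM^{-d/2}N^d\leq M^{-d/4}N^d,$$
which gives the result.
\end{proof}

A sumset $B+B$ with $|B|=d$ is a non-trivial $d$-configuration. So the standard device of covering an interval by translates turns Theorem~\ref{th1} into a bound for monochromatic sumsets.

\begin{theorem}
\label{th_colour}
There are absolute constants $c,C>0$ such that the following holds. If $d\geq2$, $\log r\geq C(\log d)^2$ and
$$\log N\leq\frac{c\,d(\log r)^2}{(\log d)^4},$$
then $[N]$ can be coloured with $r$ colours so that no non-trivial $d$-configuration is monochromatic. In particular, no colour class contains a sumset $B+B$ with $|B|=d$.
\end{theorem}

\begin{proof}
For $c$ small and $C$ large, Theorem~\ref{th1} gives a set $A\subseteq[N]$ with no non-trivial $d$-configuration and with $|A|\geq N/\sqrt r$. We also have $d\leq r^{1/4}$, and therefore $\log N<\sqrt r/2$.

Choose $t_1,\dots,t_r$ independently and uniformly from $\{-N+1,\dots,N\}$. A given $x\in[N]$ lies in $A+t_i$ with probability $|A|/(2N)$. So the expected number of elements of $[N]$ lying in none of the translates is at most $Ne^{-\sqrt r/2}<1$, and for some choice the translates cover $[N]$. Give $x$ the least colour $i$ such that $x\in A+t_i$. Each colour class is contained in a translate of $A$, and so contains no non-trivial $d$-configuration.
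\end{proof}

\section{Conclusion}
We have shown that $\log N_0(\alpha,d)\geq d^{1-o(1)}\log^2(1/\alpha)$ for $\alpha\leq\alpha_0$. The power of $d$ cannot be improved by choosing a better region in Proposition~\ref{keyprop}. The obstruction is the $2$-torsion of the torus, as the usual proof of Szemer\'edi's cube lemma shows.

\begin{proposition}
\label{limit}
Let $d\geq2$, and let $S\subseteq\T^n$ be measurable with $\mu(S)\geq4\cdot2^{-n/d}$. Then there are $y_1,\dots,y_d\in\T^n$ with $y_i+y_j\in S$ for all $i\leq j$ and $\|y_i-y_j\|=1/2$ for all $i\neq j$.
\end{proposition}

\begin{proof}
Let $H=\{0,1/2\}^n$ and $\sigma=\mu(S)$. Choose a coset of $H$ in which $S$ has density at least $\sigma$. For $0\leq k\leq\lceil\log_2d\rceil$ we find a subgroup $V_k\leq H$ of order $2^k$ such that a proportion $\sigma_k\geq2(\sigma/2)^{2^k}$ of the $V_k$-cosets in this coset of $H$ are contained in $S$.

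We start with $V_0=\{0\}$. Given $V_k$ with $2^k<d$, the number $m$ of these cosets contained in $S$ satisfies
$$m=\sigma_k2^{n-k}\geq2\cdot2^{2^k-n}\cdot2^{n-k}\geq2.$$
So some non-zero element of $H/V_k$ is the difference of at least $m(m-1)/2^{n-k}\geq\frac12\sigma_k^22^{n-k}$ ordered pairs of them. Adjoining it to $V_k$ gives $V_{k+1}$ with $\sigma_{k+1}\geq\sigma_k^2/2$, as needed.

In the end $S$ contains a coset $x+V$ with $V\leq H$ and $|V|\geq d$. Choose $\zeta$ with $2\zeta=x$, and let $y_1,\dots,y_d$ be distinct elements of $\zeta+V$.
\end{proof}

This leads us to conjecture that $\log N_0(\alpha,d)$ has order $d\log^2(2/\alpha)$, up to powers of $\log d$, for $\alpha\leq1/2$. We have proved only the lower bound, and only for $\alpha\leq\alpha_0$. The upper bound would imply that the exponent $1/2$ in Theorem~\ref{behrend} is optimal, and that sets of fixed positive density contain $d$-configurations with $d=(\log N)^{1-o(1)}$. Both statements are open.

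Our construction beats random sets only once $\log(1/\alpha)$ exceeds a constant multiple of $(\log d)^4$, so it does not decide whether they are extremal at fixed density. Nor does it give a new bound for the Erd\H{o}s--Moser problem itself, for which we refer to Sanders~\cite{Sanders} and Ruzsa~\cite{Ruzsa}.

\end{document}
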